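\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\G}{\mathcal{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SA}{\textsf{SA}}
\newcommand{\ISA}{\textsf{ISA}}
\newcommand{\LCE}{\textsf{LCE}}
\def\dd{\mathinner{.\,.}}

\title{Text Indexing for Long Patterns with One Extra Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An index for long patterns is built for a text of length $n$ and a lower bound $\ell$ on the pattern length. Loukides, Pissis and Sweering [arXiv 2021] gave such an index based on bidirectional string anchors. Their index and its successors have two costs: they take $\Omega(n/\ell)$ words in addition to the text, and within $\cO(n/\ell)$ words they spend more than constant time per occurrence.

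We remove both costs by storing the text in a different form, from which any letter can still be read in constant time. Let the alphabet size $\sigma$ be a power of two. For $\ell=\log^c n$, where $c$ is an absolute constant, we store the text and the index \emph{together} in $n\log\sigma+1$ bits. This is one bit more than the text alone requires. The encoding is constructed in $\cO(n)$ expected time. With polylogarithmic working memory, it reports the $k$ occurrences of any pattern of length $m\geq\ell$ in optimal $\cO(m/\log_\sigma n+k)$ worst-case time.

For smaller $\ell$, we obtain $\cO(m+k)$ query time with $\cO(\min(n/\ell,n^{0.67})+\log n)$ extra \emph{bits}. This holds for all $\ell$ above a constant when $\sigma=n^{\Omega(1)}$, and for all $\ell\geq\log^\epsilon n\cdot\log_\sigma n$ in general.

Finally, we show that re-encoding is necessary: on a read-only text, $\cO(m+k)$ query time requires $\Omega((n/\ell)\log(n/\ell))$ extra bits.
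\end{abstract}

\section{Introduction}

Let $T$ be a string of length $n$ over an alphabet of size $\sigma$, and let $\ell$ be a positive integer. The goal of \emph{text indexing for long patterns} is to store $T$ so that the following properties hold:
\begin{description}
\item[Property 1 (random access):] Any letter of $T$ can be read in $\cO(1)$ time.
\item[Property 2 (search):] The $k$ occurrences in $T$ of any pattern $Q$ of length $m\geq\ell$ can be reported quickly, ideally in the time needed to read $Q$ and write the answer.
\end{description}
The \emph{extra space} of a solution is its size minus the $n\log\sigma$ bits of the plain text.

Loukides, Pissis and Sweering~\cite{LPS} sample a set $\G_\ell$ of positions of $T$, the \emph{bidirectional string anchors} (bd-anchors), and index the text to the left and to the right of each of them. Their main result~\cite[Theorem 5 and Corollary 6]{LPS} is an index constructed in $\cO(n+|\G_\ell|\sqrt{\log|\G_\ell|})$ time. It takes either $\cO(|\G_\ell|)$ extra words and $\cO(m+(k+1)\log^\epsilon|\G_\ell|)$ query time, or $\cO(|\G_\ell|\log^\epsilon|\G_\ell|)$ extra words and $\cO(m+\log\log|\G_\ell|+k)$ query time.\footnote{Their theorem is phrased in terms of $(\alpha,\beta)$-hits, which are anchored occurrences of a fragment of $Q$. When the fragment contains a window that selects its anchor, as in all applications in~\cite{LPS}, the hits are just the occurrences of the fragment.} The set $\G_\ell$ can have $\Theta(n)$ elements. Ayad, Loukides and Pissis~\cite{ALP} later achieved $\cO(n/\ell)$ extra words for every text, with $(m+k)\log^{\cO(1)}n$ query time. Two problems remain.
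\begin{description}
\item[Index Size:] A sample that meets every window of length $\ell$ has at least $\lfloor n/\ell\rfloor$ positions. No choice of anchors takes these indexes below $n/\ell$ words.
\item[Querying:] The occurrences are found by 2D range reporting. Constant time per point, after a polylogarithmic search, is not known for that problem in linear space.
\end{description}

These works obtain Property 1 by keeping $T$ as a plain array. We show that another representation solves both problems. We cut $T$ into blocks and distinguish two kinds. A block that occurs elsewhere in $T$ can be partly deleted, and the freed space pays for a fast range reporting structure. A block that occurs only once needs no range reporting. It is enough to find its position from its content, and the following example shows how to do this almost for free.

\begin{example}\label{ex:idea}
Suppose that block $i$ consists of two bit strings $z_i$ and $v_i$, and that the $v_i$ are distinct. Store the $v_i$ in order. Instead of the $z_i$, store a function $\varphi$ with $\varphi(v_i)=z_i\oplus i$, without storing its domain. Then $z_i=\varphi(v_i)\oplus i$, so the text can be read. Moreover, a given block $(z,v)$ can only have index $z\oplus\varphi(v)$, so the text can be searched.
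\end{example}

We work in the word RAM model with $\Theta(\log n)$-bit words. Letters are $b$-bit integers, so $\sigma=2^b$, and we assume $\sigma=n^{\cO(1)}$. Strings are packed into words. Our constructions are Las Vegas; the space bounds and query times hold in the worst case. Our contributions are as follows.
\begin{enumerate}
\item In Section~\ref{sec:onebit} we show that \emph{one extra bit} suffices for $\ell=\log^c n$, where $c$ is an absolute constant (Theorem~\ref{the:onebit}). Counting takes $\cO(m/\log_\sigma n)$ time, reporting takes $\cO(m/\log_\sigma n+k)$ time, and the construction takes $\cO(n)$ expected time. The query times are optimal, and the space is optimal up to one bit.
\item In Section~\ref{sec:short} we treat smaller $\ell$ (Theorem~\ref{the:short}). For $\sigma=n^{\Omega(1)}$ and any $\ell$ above a constant, we obtain $\cO(n/\ell+\log n)$ extra \emph{bits}, $\cO(m+k)$ query time and $\cO(n)$ expected construction time. This improves on both trade-offs of~\cite{LPS} at once. (For $\ell$ below that constant, the suffix tree already has $\cO(n/\ell)$ words.) The same space and query time hold for every $\sigma$ if $\ell\geq\log^\epsilon n\cdot\log_\sigma n$. In both cases the extra space can also be made $\cO(n^{0.67})$ bits.
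\item In Section~\ref{sec:lower} we show that such bounds are impossible if $T$ must be kept as a plain array: $\cO(m+k)$ query time then requires $\Omega((n/\ell)\log(n/\ell))$ extra bits (Theorem~\ref{the:lower}).
\end{enumerate}

Section~\ref{sec:prel} contains preliminaries, and Section~\ref{sec:anchors} describes the sample used by both indexes. Related work is discussed in Section~\ref{sec:related}.

\section{Preliminaries}\label{sec:prel}

Positions start at $0$, and $T[i\dd j)=T[i]\cdots T[j-1]$. By $\LCE(x,y)$ we denote the length of the longest common prefix of $T[x\dd n)$ and $T[y\dd n)$. The suffix array, the LCP array and the suffix tree are constructed in $\cO(n)$ time~\cite{KSB}. A \emph{dictionary} on $t$ keys takes $\cO(t)$ words and answers in $\cO(1)$ time. It is built in $\cO(t)$ expected time, or deterministically in $(t\log n)^{\cO(1)}$ time~\cite{FKS}.

We assume that $n$ is sufficiently large, and we set
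\[
L=\lceil\log_2 n\rceil,\qquad \lambda=\lceil 5L/b\rceil=\Theta(\log_\sigma n),\qquad \kappa=\lambda b .
\]
A \emph{piece} is a string of $\lambda$ letters, viewed also as a $\kappa$-bit integer. It fits in $\cO(1)$ words.

\paragraph{Relocation.} To remove $t$ marked elements from an array, we move the unmarked elements among the last $t$ into the vacated earlier slots. Only $\cO(t)$ indices are affected. Dictionaries of $\cO(t)$ words therefore identify the marked elements and translate between old and new indices in $\cO(1)$ time.

\paragraph{Fingerprints in Place.} The following technique is due to Prezza~\cite{Prezza}. Let $p$ be a prime with $2^\kappa<p\leq 2^\kappa+2^{2\kappa/3}$. Primes have density $\Omega(1/\kappa)$ in this interval~\cite{Ingham}, so $p$ is found in $L^{\cO(1)}$ expected time. For $\rho\in\FF_p$, the \emph{Horner form} of a string of $f\leq n$ pieces $z_1,\ldots,z_f$ is $y_1,\ldots,y_f\in\FF_p$, where
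\[
y_0=0,\qquad y_j=\rho y_{j-1}+z_j .
\]
Each $z_j$ is recovered from $y_{j-1}$ and $y_j$. We call $y_f$ the \emph{fingerprint}. Two distinct strings of $f$ pieces have equal fingerprints for fewer than $f$ values of $\rho$. Since $p>n^5$, a random $\rho$ separates any $n$ given distinct strings of $f$ pieces with probability $1-o(1)$.

To store at most $n$ elements of $\FF_p$ in $\kappa$ bits each, we add the same random \emph{shift} $\gamma\in\FF_p$ to all of them. All results are below $2^\kappa$ with probability at least $1-n2^{-\kappa/3}=1-o(1)$.

\paragraph{Known Data Structures.} The next three facts are used only in Section~\ref{sec:short}. A \emph{retrieval structure} returns the value attached to a stored key, and may return anything for other keys.

\begin{fact}\label{fact:hash}
For $t$ keys of $\cO(\log n)$ bits, a minimal perfect hash function takes $\cO(t+\log n)$ bits~\cite{HT}. A \emph{monotone} one, which maps each key to its rank, takes $\cO(t\log\log n+\log n)$ bits~\cite{BBPV,BCKM}. Both are evaluated in $\cO(1)$ time and built from the sorted keys in $\cO(t+\log n)$ expected time.
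\end{fact}

\begin{fact}[{\cite[Theorem 1.2, version without free randomness]{HKL}}]\label{fact:aug}
Let $(2t)^3\leq p\leq t^{\cO(1)}$. A retrieval structure for $t$ keys, with keys and values in $[0,p)$, can be stored together with an array of $t$ elements of $[0,p)$ in $2t\log p+\cO(t^{0.67})$ bits. Retrieval and array access take $\cO(1)$ worst-case time.
\end{fact}

\begin{fact}[\cite{CEKNP}]\label{fact:prefix}
Let $\mathcal S$ be a sorted set of substrings of a text. Suppose that any length-$t$ prefix of a string in $\mathcal S$ can be extracted in $\cO(t)$ time, and that a given Karp--Rabin signature of it can be computed in time $t_h$. A structure of $\cO(|\mathcal S|)$ words, built in near-linear expected time, then does the following. Given $\tau$ suffixes of a pattern of length $m$, it finds the range of $\mathcal S$ prefixed by each of them in $\cO(m+\tau(t_h+\log m))$ total time.
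\end{fact}

\section{Repeat Anchors}\label{sec:anchors}

Let $s\leq n$ be a positive multiple of $4$.

\begin{definition}[Repeat anchor]
A \emph{block} is a fragment $T[x\dd x+s)$ with $s\mid x$ and $x+s\leq n$. It is \emph{repeated} if it also occurs at another position of $T$, not necessarily a multiple of $s$. Otherwise it is \emph{unique}. A \emph{repeat anchor}, or simply an \emph{anchor}, is the starting position of a repeated block.
\end{definition}

\begin{example}
Let $s=4$ and $T=\texttt{abca\,cabc\,acbb}$. The block \texttt{abca} also occurs at position $5$, and the other two blocks are unique. The only anchor is $0$.
\end{example}

We write $R$ for the number of repeated blocks and $N$ for the number of unique blocks. One scan of the suffix and LCP arrays classifies all blocks.

\paragraph{Space Freed by the Anchors.} We first show that each anchor saves a constant fraction of a block.

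\begin{lemma}\label{lem:free}
In $\cO(n)$ expected time we can arrange the unique blocks in a list and construct a structure of at most
\[
(n-Ns)b-Rsb/12+\cO(R\log n)
\]
bits with the following properties. Any $\lambda$ consecutive letters of $T$, for $\lambda\leq s$, are obtained in $\cO(1)$ time by $\cO(1)$ reads of at most $\lambda$ consecutive letters from the list. The position in $T$ of any block of the list is found in $\cO(1)$ time. If $R=0$, the structure consists of the last $n\bmod s$ letters of $T$ only.
\end{lemma}
\begin{proof}
Call the first $s/4$ letters of a repeated block its \emph{core}. Every core has a \emph{copy}, that is, an occurrence disjoint from it. Indeed, suppose that the block at $x$ also occurs at $x+\delta$. If $|\delta|\geq s/4$, there is a copy at $x+\delta$. Otherwise the block has period $|\delta|$, some multiple $\delta'$ of $|\delta|$ lies in $[s/4,s/2)$, and there is a copy at $x+\delta'$.

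Fix one copy of each core. A copy overlaps at most one core, because cores are separated by at least $3s/4$ letters. Draw an arc from each core to the core that its copy overlaps, if there is one. This graph has no loops and has out-degree at most one, so it can be $3$-colored in linear time. Delete the cores of the largest color class and record the positions of their copies. At least $Rs/12$ letters are deleted, and none of them lies in the copy of a deleted core.

We store the remaining letters of the repeated blocks, with one pointer per block, and the last $n\bmod s$ letters of $T$. The list is obtained from the array of all blocks by relocation. A read splits into $\cO(1)$ parts, and each part is redirected to a copy at most once.
\end{proof}

\paragraph{Indexing the Anchors.} Call an occurrence at position $y$ \emph{anchored} if $s\lceil y/s\rceil$ is an anchor. We find anchored occurrences by bidirectional search and range reporting, as in~\cite{Amir,Chien,LPS}.

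\begin{lemma}\label{lem:anchored}
Suppose that any $\lambda\leq s$ consecutive letters of $T$ can be read in $\cO(1)$ time. In $\cO(n+R\log n)$ time we can construct a structure of $\cO(R(\log n+\sqrt s))$ words that counts the anchored occurrences of any pattern $Q$ of length $m\geq s$ in $\cO(m/\lambda+s^2\log^2 n)$ time. It reports them in $\cO(1)$ additional time each.
\end{lemma}
\begin{proof}
We first support $\LCE$ queries. A difference cover~\cite{BK} is a set $D$ of $\cO(\sqrt s)$ residues modulo $s$ such that, for all $x$ and $y$, some easily computed $\delta\in[s,2s)$ puts both $x+\delta$ and $y+\delta$ in $D$ modulo $s$. Sample the positions that lie in repeated blocks and whose residues are in $D$. Store the lexicographic ranks of the sampled suffixes, their LCP array, and a balanced tree for range minima. To compute $\LCE(x,y)$ for $x\neq y$, compare up to $3s$ letters directly. If all $3s$ letters agree, then the blocks containing $x+\delta$ and $y+\delta$ lie inside the two equal fragments, so they are repeated. Both positions are then sampled, and a range minimum query gives the answer. The time is $\cO(s+\log n)$.

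Sort the anchors $x$ by the reversal of $T[0\dd x)$, and also by $T[x\dd n)$. Store both orders, and store the pairs of ranks in a 2D range tree~\cite{BCKO}. The tree takes $\cO(R\log n)$ words and construction time. It counts in $\cO(\log^2n)$ time and reports in $\cO(1)$ additional time per point.

For $j=0,\ldots,s-1$, we find by binary search the anchors preceded by $Q[0\dd j)$ and the anchors at which $Q[j\dd m)$ occurs, and we query the resulting rectangle. An anchored occurrence at $y$ is found exactly once, for $j=s\lceil y/s\rceil-y$. There are $\cO(s\log n)$ string comparisons, and each comparison to the left takes $\cO(s)$ time.

For the comparisons to the right, we maintain integers $e\geq j$ and $y$ with $Q[j\dd e)=T[y+j\dd y+e)$. Initially $e=0$, and when $j$ increases we replace $e$ by $\max(e,j)$. Consider the comparison with an anchor $x$. If $e>j$ and $\LCE(x,y+j)<e-j$, then this value is the length of the longest common prefix of $T[x\dd n)$ and $Q[j\dd m)$. Otherwise $Q[j\dd e)$ occurs at $x$. We then set $y=x-j$ and advance $e$ to the end of the match, first by pieces and then by letters. Since $e$ never decreases, all advances take $\cO(m/\lambda)$ time plus $\cO(s)$ per comparison.
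\end{proof}

\section{Indexing Using One Extra Bit}\label{sec:onebit}

In this section we prove our main result.

\begin{theorem}\label{the:onebit}
There is an absolute constant $c$ such that any string $T$ of length $n$ can be encoded in $n\log\sigma+1$ bits, in $\cO(n)$ expected time, so that we can:
\begin{itemize}
\item read any $\cO(\log_\sigma n)$ consecutive letters of $T$ in $\cO(1)$ time; and
\item for any pattern $Q$ of length $m\geq\log^c n$, count its $k$ occurrences in $\cO(m/\log_\sigma n)$ time and report them in $\cO(m/\log_\sigma n+k)$ time.
\end{itemize}
The query algorithms use $\log^{\cO(1)}n$ words of working memory, initialized from $n$, $\sigma$ and the encoding in $\log^{\cO(1)}n$ time.
\end{theorem}

A pattern query can perform the initialization within its own time bound. Only constant-time reading needs the working memory to be kept between queries.

We use blocks of $f=4L^\eta$ pieces, so $s=f\lambda$, where $\eta\geq3$ is an integer constant fixed in the proof of Lemma~\ref{lem:spread}. The main task is to realize Example~\ref{ex:idea} for the unique blocks without losing any space.

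\paragraph{An Interpolation Problem.} Let $\mu=L^2\kappa$, and let $r$ be the least power of two with $r\geq L^3$. Let $F=\FF_{2^\mu}$, let $E$ be the extension of $F$ of degree $r$, and let $\theta(e)=e^{2^\mu}$ for $e\in E$. The automorphism $\theta$ has order $r$ and fixed field $F$. Both fields are constructed deterministically in $L^{\cO(1)}$ time~\cite{Shoup}.

A \emph{point} is a pair $(g,\beta)$ with $g\in F\setminus\{0\}$ and $\beta\in E$. A list of points is \emph{independent} if, for each $g$, the elements $\beta$ paired with $g$ are linearly independent over $F$. For $P=\sum_j c_jY^j$ with $c_j\in E$, define
\[
P(g,\beta)=\sum_j c_j\,g^j\,\theta^j(\beta).
\]
This is $F$-linear in $\beta$. Write $P=\sum_{j<r}P^{(j)}(Y^r)Y^j$, where the $P^{(j)}$ are ordinary polynomials over $E$. Then
\begin{equation}\label{eq:split}
P(g,\beta)=\sum_{j<r}P^{(j)}(g^r)\,g^j\,\theta^j(\beta).
\end{equation}
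The next lemma is the interpolation property of linearized Reed--Solomon codes~\cite{MP}. We include a divide-and-conquer proof, in the spirit of~\cite{PW}, that also gives the running time.

\begin{lemma}\label{lem:interp}
For any independent list of $N\leq n$ points and any $N$ values in $E$, exactly one $P$ of degree less than $N$ takes these values at these points. It can be computed in $NL^{\cO(1)}$ time.
\end{lemma}
\begin{proof}
Multiply polynomials by the rule $Ye=\theta(e)Y$. Since $\theta(g)=g$, we have $(P'P)(g,\beta)=P'(g,P(g,\beta))$. Along with $P$ we compute a polynomial $Z$ of degree $N$ such that, for every $g\neq0$, the kernel of $Z(g,\cdot)$ is the $F$-span of the elements paired with $g$.

For a single point $(g,\beta)$ with value $e$, take $P=e/\beta$ and $Z=Y-g\theta(\beta)/\beta$. Then $Z(g,\beta)=0$. Conversely, suppose that $Z(g',\beta')=0$ with $\beta'\neq0$, that is, $g'\theta(\beta')/\beta'=g\theta(\beta)/\beta$. Taking norms from $E$ to $F$ gives $(g')^r=g^r$. As $r$ is a power of two, $g'=g$. Hence $\theta$ fixes $\beta'/\beta$, so $\beta'\in F\beta$.

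For $N>1$, compute $P_1,Z_1$ for the first half of the list. Replace each point $(g,\beta)$ of the second half, with value $e$, by the point $(g,Z_1(g,\beta))$ with value $e-P_1(g,\beta)$. The new points are independent by the kernel property of $Z_1$. Compute $P_2,Z_2$ for them. Then $P=P_1+P_2Z_1$ and $Z=Z_2Z_1$ have the required properties. Uniqueness follows because there are $|E|^N$ polynomials and $|E|^N$ choices of values.

Since $Y^r$ commutes with everything, a product reduces to $r^2$ ordinary polynomial products. By~\eqref{eq:split}, evaluation at many points reduces to $r$ ordinary multipoint evaluations. Both take a near-linear number of field operations~\cite{GG}, so each level of the recursion takes $NL^{\cO(1)}$ time.
\end{proof}

\paragraph{Well-Spread Lists.} In the next two lemmas, a block is any string of $f$ pieces $z_1,\ldots,z_f$, and a list has $N\leq n/s$ blocks. An encoding of a list is \emph{searchable} if, after the initialization, any piece of any block can be read in $\cO(1)$ time, and the index of a given block can be found, or its absence detected, in $L^{\cO(1)}$ time. The decoder is given $N$. An empty list needs no encoding and counts as well spread.

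\begin{definition}[Well-spread list]
Let $d=\lceil\log_2N\rceil+1$. The \emph{bucket} of a block consists of the lowest $d$ bits of $z_L$. Its \emph{name} consists of its last $L^2$ pieces, viewed as an element of $F$. A list is \emph{well spread} if the names are distinct and no bucket is shared by more than $r$ blocks.
\end{definition}

\begin{lemma}\label{lem:spread}
A well-spread list has a searchable encoding of exactly $Nf\kappa$ bits, which can be constructed in $\cO(n)$ time.
\end{lemma}
\begin{proof}
We store the last $N\bmod r$ blocks unchanged and scan them in every search. Keeping $d$ as it is, we may thus assume that $N$ is a positive multiple of $r$ and that $N\leq2^d\leq8N$.

\emph{The points.} Fix a basis $e_0,\ldots,e_{\mu-1}$ of $F$ over $\FF_2$ and a basis $\xi_0,\ldots,\xi_{r-1}$ of $E$ over $F$. To a block with bucket $a=(a_0,\ldots,a_{d-1})$ and name $v$ we assign the point
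\[
g=e_d+\sum_{i<d}a_ie_i,\qquad \beta=\sum_{t<r}v^t\xi_t .
\]
Distinct buckets give distinct nonzero $g$. Within a bucket, the coordinates of the elements $\beta$ form at most $r$ Vandermonde rows with distinct nodes. The points are therefore independent. By Lemma~\ref{lem:interp}, evaluation at these points is an $\FF_2$-linear bijection from the polynomials $P$ of degree less than $N$ to $E^N$. Both spaces have dimension $Nr\mu$ over $\FF_2$.

\emph{The circuit.} We compute this bijection by a circuit over $\FF_2$ in which each gate is a linear combination of two earlier nodes. The circuit has two parts.

The \emph{shared part} evaluates each $P^{(j)}$ at $g^r$ for all $2^d$ buckets, by the additive Fourier transform of~\cite{LCH}. Put $u_i=e_i^r$, so that $g^r=u_d+\sum_{i<d}a_iu_i$. For $h<d$, let $W_h(X)$ be the product of $X-u$ over all $u$ in the $\FF_2$-span of $u_0,\ldots,u_{h-1}$. This polynomial is $\FF_2$-linear and has degree $2^h$. It is computed from $W_0=X$ and $W_{h+1}=W_h\cdot(W_h+W_h(u_h))$. If $t$ has binary digits $t_h$, then $\prod_hW_h^{t_h}$ has degree $t$. These products, for $t<N/r$, thus form a basis of the polynomials of degree less than $N/r$. The $Nr\mu$ inputs of the circuit are the bits of the coefficients of all $P^{(j)}$ in this basis.

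For each $j$, start with the table $S_d$ of the coefficients of $P^{(j)}$, padded with zeros to length $2^d$. For $h=d-1,\ldots,0$ and each index $a$, set
\begin{equation}\label{eq:fft}
S_h[a]=S_{h+1}[a^{0}]+\Bigl(W_h(u_d)+\sum_{h\leq i<d}a_iW_h(u_i)\Bigr)S_{h+1}[a^{1}],
\end{equation}
where $a^0$ and $a^1$ denote $a$ with bit $h$ set to $0$ and to $1$. The multiplier is $W_h(g^r)$, and it depends only on $a_h,\ldots,a_{d-1}$. Step $h$ therefore sums over the digit $t_h$, and $S_0[a]=P^{(j)}(g^r)$. For fixed $h$, every instance of~\eqref{eq:fft} is a copy of one \emph{template}: a circuit of size $L^{\cO(1)}$ whose coefficients are constants or bits of $a$.

Each block has a \emph{private part}. It reads the $r$ values $P^{(j)}(g^r)$ of its bucket and computes
\[
P(g,\beta)=\sum_{j,t<r}P^{(j)}(g^r)\,g^j\,v^t\,\theta^j(\xi_t)
\]
in $r\mu$ output gates. Multiplication by $v$ is a sum of multiplications by the constants $e_i$, each switched on by one bit of $v$, and likewise for $g$. Hence all private parts are copies of one further template of size $L^{\cO(1)}$, whose coefficients are constants, bits of the bucket, or bits of the name.

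The initialization computes the $d+1$ templates. We number the gates copy by copy. The predecessors and coefficients of a gate are then found in $\cO(1)$ time from its number and, for a private gate, from the bucket and name of its block. There are $NL^{\cO(1)}$ gates, and the exponent does not depend on $\eta$.

\emph{The encoding.} We now let every node carry $\kappa$ bits, so that $\kappa$ copies of the circuit run in parallel. In each block we leave $z_L$ and the name unchanged. Among the other pieces we select three disjoint sets, at the same offsets in all blocks:
\begin{itemize}
\item $r\mu$ \emph{dropped} pieces, the first of which is $z_1$;
\item one piece for each gate of the private part of this block; and
\item $L^{\cO(1)}$ pieces for the shared part, enough to give each shared gate its own piece.
\end{itemize}
There is room for these sets if $\eta$ is large enough. Let $D[x]$ be the piece assigned to gate $x$. If $x$ has predecessors $x',x''$ with coefficients $c',c''\in\FF_2$, we define its value by
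\begin{equation}\label{eq:gate}
M[x]=D[x]\oplus c'M[x']\oplus c''M[x''].
\end{equation}
In each of the $\kappa$ bit positions, the outputs are now an affine function of the inputs, and its linear part is the bijection above. So there is exactly one choice of the inputs for which, for every $i$, \emph{the outputs of block $i$ equal its dropped pieces, with $z_1$ replaced by $z_1\oplus i$.}

We store $M[x]$ in place of $D[x]$ for every gate $x$, and the $Nr\mu$ input values in place of the $Nr\mu$ dropped pieces. All other pieces are unchanged. The size is exactly $Nf\kappa$ bits.

To find the inputs, we evaluate~\eqref{eq:gate} with zero inputs and subtract the resulting outputs from the desired ones. We apply Lemma~\ref{lem:interp} in each bit position, and we change the basis by recursive division by $W_{d-1},\ldots,W_0$. This takes $NL^{\cO(1)}$ time, again with an exponent independent of $\eta$. We fix $\eta$ larger than all these exponents, so the time is $\cO(Nf)=\cO(n)$.

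\emph{The queries.} An unchanged piece is read directly. A piece $D[x]$ is recovered from three stored values by~\eqref{eq:gate}. A dropped piece is the stored value of an output gate, combined with $i$ in the case of $z_1$. Each case takes $\cO(1)$ time.

To search for a block $X$, we read the stored results of the shared part at the bucket of $X$. We then evaluate the private template by~\eqref{eq:gate}, taking its coefficients and its pieces $D[x]$ from $X$. If $X$ is block $i$, this reproduces the values of the private part of block $i$, so the first output is $z_1\oplus i$. Since $z_1$ is known from $X$, we obtain one candidate index. If it is in range, we compare that block with $X$.
\end{proof}

\paragraph{Arbitrary Lists.} Any list of distinct blocks can be made well spread by hashing, but the hash function must be stored. We observe that a list that needs hashing can be compressed enough to make room for it.

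\begin{lemma}\label{lem:list}
Any list of $N$ distinct blocks has a searchable encoding of $Nf\kappa+1$ bits that does not start with \texttt{11}. It can be constructed in $\cO(n)$ expected time.
\end{lemma}
\begin{proof}
We test by sorting whether the list is well spread. If it is, we write \texttt{0} followed by the encoding of Lemma~\ref{lem:spread}. Otherwise we write \texttt{10}, and one more bit to select one of the following cases.
\begin{itemize}
\item Two blocks have the same name. We set them aside and store their indices and contents, with the name written only once. This saves at least $\mu-2L$ bits.
\item More than $r$ blocks have the same bucket. We set $r$ of them aside and store their indices and contents, with the bucket written only once. An index takes $d-1$ bits, so this saves $r-d$ bits.
\end{itemize}
In both cases we save $\Omega(L^3)$ bits. We remove the blocks that were set aside by relocation. The initialization unpacks them into working memory and builds the relocation dictionaries, and every search scans them.

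Suppose that $N'\geq1$ blocks remain, and let $d'=\lceil\log_2N'\rceil+1$. Choose $\rho$ so that their fingerprints are distinct, and choose $\omega_1,\ldots,\omega_L,\gamma\in\FF_p$ at random. For a block with Horner form $y_1,\ldots,y_f$, set
\[
y'_0=0,\qquad y'_j=y_f\,y'_{j-1}+y_j+\omega_j\quad(1\leq j\leq L).
\]
Replace the block by $y'_1,\ldots,y'_L,y_{L+1},\ldots,y_f$, all shifted by $\gamma$. With probability $1-o(1)$ all these numbers are below $2^\kappa$, so we again have a list of blocks. Its names are distinct, since they contain $y_f+\gamma$.

We have $y'_L=\sum_{j\leq L}(y_j+\omega_j)y_f^{L-j}$. Up to a term independent of the $\omega_j$, this is the value at $y_f$ of a random polynomial of degree less than $L$. The numbers $y'_L+\gamma$ of the different blocks are therefore uniform and $L$-wise independent. Each falls in a given bucket with probability at most $2/2^{d'}\leq1/N'$. So the probability that some $L$ blocks share a bucket is at most
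\[
2^{d'}\binom{N'}{L}(N')^{-L}\leq 4n/L!=o(1).
\]
After $\cO(1)$ trials in expectation the new list is well spread, and we encode it by Lemma~\ref{lem:spread}.

Each original piece is recovered from $\cO(1)$ new pieces by the two recurrences. To search for a block, we transform it in the same way; if some number is not below $2^\kappa$, the block is absent. The flags and the numbers $p,\rho,\gamma,\omega_1,\ldots,\omega_L$ take $\cO(L^2)$ bits, which is less than we saved. We pad the result to $Nf\kappa+1$ bits.
\end{proof}

\paragraph{Construction of the Index.} We apply Lemma~\ref{lem:free} to $T$. The unique blocks are distinct, so we can encode their list by Lemma~\ref{lem:list}. If $R=0$, the index is this encoding followed by the last $n\bmod s$ letters of $T$. If $R>0$, the index starts with \texttt{11} and $\cO(1)$ words that hold $R$ and the lengths of the components. The structures of Lemmas~\ref{lem:free}, \ref{lem:anchored} and~\ref{lem:list} follow. The first two bits tell the two cases apart.

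\paragraph{Querying.} Let $m\geq2s$. For each $j<s$ we search for $Q[j\dd j+s)$ in the list. Suppose that some search finds a unique block, at position $x$ of $T$. This block occurs nowhere else, so $Q$ can only occur at $x-j$. We check this one position directly and stop. If all searches fail, we return the anchored occurrences by Lemma~\ref{lem:anchored}; there are none if $R=0$.

\begin{proof}[Proof of Theorem~\ref{the:onebit}]
If $R=0$, the index has exactly $nb+1$ bits. If $R>0$, its size is at most
\[
nb-Rsb/12+\cO\bigl(RL(L+\sqrt s)\bigr)\leq nb,
\]
because $s\geq L^3$, and we pad it. The construction takes $\cO(n+R\log n)=\cO(n)$ expected time. Reading takes $\cO(1)$ time by Lemmas~\ref{lem:free} and~\ref{lem:list}.

An occurrence of $Q$ at $y$ contains the block at $s\lceil y/s\rceil$, at an offset $j<s$. If all searches fail, this block is repeated, so the occurrence is anchored. The query is therefore correct. Counting takes $\cO(m/\lambda)+L^{\cO(1)}$ time, including the initialization, and reporting adds $\cO(k)$. For a sufficiently large $c$, the condition $m\geq\log^cn$ implies that $m\geq2s$ and that the term $L^{\cO(1)}$ is $\cO(m/\lambda)$.
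\end{proof}

\section{Indexing for Shorter Patterns}\label{sec:short}

The circuit of Section~\ref{sec:onebit} needs polylogarithmically many pieces per block. For smaller $\ell$ we prove the following result.

\begin{theorem}\label{the:short}
For every constant $\epsilon>0$ there is a constant $\ell_0$ such that the following holds. Let $\ell\leq n$, and suppose that
\[
\text{(a) $\sigma\geq n^\epsilon$ and $\ell\geq\ell_0$,}\qquad\text{or}\qquad\text{(b) $\ell\geq\log^\epsilon n\cdot\log_\sigma n$.}
\]
Any string $T$ of length $n$ has an encoding that returns any $\cO(\log_\sigma n)$ consecutive letters in $\cO(1)$ time and reports the $k$ occurrences of any pattern of length $m\geq\ell$ in $\cO(m+k)$ time. We can choose the encoding so that it:
\begin{itemize}
\item occupies $n\log\sigma+\cO(n/\ell+\log n)$ bits, and is constructed in expected time $\cO(n)$ in case (a) and $n\log^{\cO(1)}n$ in case (b); or
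\item occupies $n\log\sigma+\cO(n^{0.67})$ bits.
\end{itemize}
\end{theorem}

Let $s=f\lambda$ be the largest multiple of $4\lambda$ with $s\leq\ell/2$. In both cases we may assume that $f$ exceeds any prescribed constant, and hence that $s\geq\ell/4$. A \emph{region} is a maximal run of consecutive repeated blocks, extended on each side by $s$ letters or up to the end of $T$. The regions have total length at most $3Rs$, and each repeated block lies in exactly one region. We first combine known tools to index the regions within the space freed by Lemma~\ref{lem:free}.

\begin{lemma}\label{lem:regions}
Assume (a) or (b), and suppose that any $\lambda$ consecutive letters of $T$ can be read in $\cO(1)$ time. There is a structure of $Rsb/24+\cO(R\log n+\min(n/\ell,\sqrt n))$ bits that reports the $k$ occurrences inside the regions of any pattern $Q$ of length $m\geq\ell$ in $\cO(m+k)$ time. It is constructed within the time bounds of Theorem~\ref{the:short}.
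\end{lemma}
\begin{proof}
Assume that $R>0$.

\emph{Case (a).} We follow Belazzougui and Navarro~\cite{BN} and Thankachan~\cite{Tha}. Pad each region with between $1$ and $s$ copies of a new letter, to a length divisible by $s$. Concatenate the results and append a unique smallest letter. This gives a string $U$ of length $n'\leq4Rs+1$. We do not store $U$: a table of $\cO(R)$ words gives $\cO(1)$-time access to it through $T$.

Let $\SA$ be the suffix array of $U$, let $\ISA$ be its inverse, and let $\tau$ be a constant. With positions taken cyclically, the rank of the pair $(U[x-1],\ISA[x])$ among all $n'$ such pairs is $\ISA[x-1]$. We store a monotone hash function for these pairs, and we store $\ISA$ at every $\tau$th position and at the last one. Any value of $\ISA$ is then computed in $\cO(\tau)$ time. Shortcuts on the cycles of a permutation invert it with $\cO(\tau)$ evaluations, using $\cO(n'/\tau)$ words and $\cO(n')$ bits~\cite{MRRR}. So any value of $\SA$ is computed in $\cO(\tau^2)=\cO(1)$ time.

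It remains to find the interval of $\SA$ for $Q$. We store the shape of the suffix tree of $U$ in $\cO(n')$ bits, so that the preorder number of a node gives its interval of leaves in $\cO(1)$ time~\cite{NS}. Identify each node with the string it spells. The \emph{locus} of a substring is the highest node that has it as a prefix. Call a pair of a letter $\alpha$ and a node $v$ a \emph{link} if $\alpha v$ occurs in $U$, and call the link \emph{explicit} if $\alpha v$ is a node. These are the Weiner links; there are $\cO(n')$ of them~\cite{BN}. Sort them by $\alpha$ and then by the preorder number of $v$, which is the lexicographic order of the strings $\alpha v$. The explicit links then list the non-root nodes in preorder. We store a monotone hash function for the links, and a bit vector with $\cO(1)$-time rank that marks the explicit ones.

Suppose that $v$ is the locus of $X$ and that $\alpha X$ occurs in $U$. Then $\alpha X$ and $\alpha v$ have the same occurrences. So $(\alpha,v)$ is a link, and the first explicit link at or after it gives the locus of $\alpha X$. If $Q$ occurs, we thus find its locus in $\cO(m)$ time by reading $Q$ from right to left. If any computed number is out of range, we answer that $Q$ does not occur. Otherwise we compare $Q$ with $U$ at one leaf of the final interval, and we report all leaves if the comparison succeeds.

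The space is $\cO((n'/\tau)\log n+n'\log\log n+R\log n)$ bits. As $b\geq\epsilon\log n$, the first two terms total at most $Rsb/24$ for a large constant $\tau$. All components are built from the suffix tree and its suffix links in $\cO(n)$ expected time.

\emph{Case (b).} Let $\tau=\lambda\lceil\log^{\epsilon/2}n\rceil\leq s$, and sample every $\tau$th position of each region, starting with the first. A sample splits its region into a prefix and a suffix. We store the structure of Fact~\ref{fact:prefix} for the suffixes and for the reversed prefixes, with equal strings grouped together. We store the $t=\cO(Rs/\tau)$ pairs of ranks in a range reporting structure with $\cO(t\log^{\epsilon/4}n)$ words, $\cO(\log\log n)$ time per query and $\cO(1)$ time per point~\cite{ABR}. Since $\log n=\cO(\lambda b)$, all this takes $o(Rsb)$ bits.

At each sample we also store the signatures of the prefix and of its reversal, with the corresponding powers of the base. A signature needed by Fact~\ref{fact:prefix} is then obtained from two samples and at most $\tau$ further letters. If $\ell\leq\sqrt n$, we tabulate the signatures of all strings of at most $\frac14\log_\sigma n$ letters and of their reversals in $\cO(\sqrt n)$ bits, which gives $t_h=\cO(\tau/\lambda)$. Otherwise we use no table and have $t_h=\cO(\tau)$. In both cases $\tau t_h=\cO(m)$.

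The first sample in an occurrence of $Q$ is at some offset $j<\tau$. For each $j<\tau$ we query the rectangle given by the reversal of $Q[0\dd j)$ and by $Q[j\dd m)$. The total time is $\cO(m+\tau(t_h+\log m+\log\log n)+k)$, which is $\cO(m+k)$ by (b).
\end{proof}

\paragraph{Construction of the Index.} We apply Lemmas~\ref{lem:free} and~\ref{lem:regions}. We choose $\rho$ so that distinct length-$s$ substrings of $T$ have distinct fingerprints. The fingerprints of all length-$s$ windows of a string are computed in linear time, by sliding one piece at a time from each of the first $\lambda$ positions. So $\rho$ is tested in $\cO(n)$ time: we count the distinct fingerprints by radix sort, and the distinct substrings from the LCP array.

For block $i$ of the list, with Horner form $y_1,\ldots,y_f$, we store $y_2,\ldots,y_f$ in an array. We also store a retrieval structure $\varphi$ with $\varphi(y_f)=i-y_1$ in $\FF_p$. It consists of a minimal perfect hash function and an array of $N$ values. A common shift makes each of these $Nf$ field elements fit in $\kappa$ bits. Since $y_1=i-\varphi(y_f)$, every piece of the list is read in $\cO(1)$ time.

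\paragraph{Querying.} For each length-$s$ window of $Q$, with first piece $z$ and fingerprint $v$, we compute $i=z+\varphi(v)$ in $\FF_p$. The window \emph{passes} if $i<N$ and block $i$ has fingerprint $v$. If some window passes, we take the first one, align it with block $i$ in $T$, check this one candidate directly, and stop. If no window passes, we query the structure of Lemma~\ref{lem:regions}.

\begin{proof}[Proof of Theorem~\ref{the:short}]
Suppose that a window passes. If $Q$ occurs in $T$, this window is a substring of $T$, so it equals block $i$ by the choice of $\rho$. Block $i$ is unique, so the candidate is the only possible occurrence.

Suppose that no window passes. A window equal to a unique block would pass, so every block inside an occurrence of $Q$ is repeated. There is at least one such block, because $m\geq2s$, and the occurrence extends by fewer than $s$ letters on each side of these blocks. Each occurrence therefore lies in exactly one region and is reported once. The query takes $\cO(m+k)$ time.

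The list takes $Nsb+\cO(N+\log n)$ bits by Fact~\ref{fact:hash}, and $N=\cO(n/\ell)$. The total is at most
\[
nb-Rsb/24+\cO(R\log n)+\cO(n/\ell+\log n)
\]
bits. Since $sb\geq5fL$, the second term cancels the third once $f$ exceeds a constant. This determines $\ell_0$ and proves the first bound.

The same encoding meets the second bound if $N\leq\sqrt n$. Otherwise $(2N)^3\leq p\leq N^{\cO(1)}$, and we store $\varphi$ together with the $N$ values $y_2$ by Fact~\ref{fact:aug}. As $2N\log p\leq2N\kappa+\cO(1)$, the term $\cO(N)$ becomes $\cO(N^{0.67})$.
\end{proof}

\paragraph{Discussion.} Three limitations should be noted. First, the constant $c$ in Theorem~\ref{the:onebit} is large, and we do not know whether one extra bit suffices in the whole range of Theorem~\ref{the:short}. Second, our constructions use $\Omega(n)$ words of working space, whereas the index of~\cite{ALP} is built in $\cO(n/\ell)$ words. Third, for constant $\sigma$, removing the factor $\log^\epsilon n$ from condition (b) would require progress on range reporting. To see this, use the reduction of Chien et al.~\cite{Chien}, with $\ell=\Theta(\log n)$ separators between the two coordinates of each point. It would store $t$ points in $\cO(t)$ words with $\cO(\log^3t+k)$ query time, and no such structure is known.

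\section{A Lower Bound for Read-Only Texts}\label{sec:lower}

We now consider indexes that keep $T$ as a plain array. Only the letters read from $T$ are counted; computation and access to the index are free. The proof is a multi-instance argument of the kind used against algorithms with advice (see, e.g.,~\cite{CGLQ}).

\begin{theorem}\label{the:lower}
Let $\sigma>n$, and let $n/\ell$ be at least a sufficiently large constant. Suppose that every text of length $n$ has an index of $S$ bits with which a deterministic algorithm reports the $k$ occurrences of any pattern of length $\ell$ by reading $\cO(\ell+k)$ letters of the text. Then $S=\Omega((n/\ell)\log(n/\ell))$.
\end{theorem}
\begin{proof}
Let $M=\lfloor n/\ell\rfloor$ and $h=\lceil M/\ell\rceil$. Draw the letters of $T$ independently: each of $1,\ldots,h$ has probability $1/(2\ell h)$, and otherwise the letter is $0$. Consider the patterns $Q_\alpha=\alpha0^{\ell-1}$ for $1\leq\alpha\leq h$, and let $X$ be their total number of occurrences. The occurrences are pairwise disjoint, so $X\leq M$. Moreover,
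\[
\mathbb E[X]=(n-\ell+1)\cdot\frac1{2\ell}\Bigl(1-\frac1{2\ell}\Bigr)^{\ell-1}\geq\frac M8 .
\]

Let each query also read the first letter of every occurrence that it reports. For some integer constant $C\geq1$, the $h$ queries make at most $C(h\ell+M)\leq q:=2Ch\ell$ reads in total. Run them in random order. Call a read by the query for $Q_\alpha$ \emph{lucky} if its position has not been read before and holds the letter $\alpha$.

We first show that there are often many lucky reads. For the starting position $x$ of an occurrence, let $d_x\geq1$ be the number of queries that read $x$. Then $\sum_xd_x\leq4CM$: this is clear if $h=1$, and if $h>1$ then $h\ell\leq2M$. The first read of $x$ is lucky with probability $1/d_x$ over the order. Let $H\leq M$ be the number of lucky reads at such positions. By the Cauchy--Schwarz inequality,
\[
\mathbb E[H]=\mathbb E\Bigl[\sum_x\frac1{d_x}\Bigr]\geq\frac{\mathbb E[X^2]}{4CM}\geq\frac M{256C}.
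\]
Hence $H\geq t:=\lceil M/(512C)\rceil$ with probability at least $1/(512C)$.

Now fix the order and any string of $S$ bits. Run the queries with this string as the index, and stop after $q$ reads. Given the earlier reads, each read is lucky with probability at most $1/(2\ell h)$. The probability of at least $t$ lucky reads is thus at most $\binom qt(2\ell h)^{-t}\leq(\mathrm eC/t)^t$. A union bound over the strings gives $2^S(\mathrm eC/t)^t\geq1/(512C)$, and so $S=\Omega(M\log M)$.
\end{proof}

For $\ell\leq n^{1-\Omega(1)}$ the bound is $\Omega(n/\ell)$ words. In particular, for $\ell=\log^cn$, optimal query time costs $\Omega(n/\log^cn)$ extra words next to a plain text, and one extra bit after re-encoding.

\section{Other Works on Small Text Indexes}\label{sec:related}

\paragraph{Sampled Indexes.} Indexes on regularly spaced positions go back to sparse suffix trees~\cite{KU}, and Chien et al.~\cite{Chien} combined them with range reporting. Locally consistent samples avoid trying every offset of the pattern. Minimizers~\cite{GR}, bd-anchors~\cite{LPS} and partitioning sets~\cite{ALP} have been used in this way. All these indexes store at least one word per sampled position. Lower bounds for indexes on a read-only text, for patterns of logarithmic length, appear in~\cite{DL,GM}.

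\paragraph{Compressed Indexes.} The FM-index~\cite{FM} and the compressed suffix array~\cite{GV} handle patterns of every length, and they can also replace the text. Grossi and Vitter~\cite{GV} already report long patterns in optimal time, but in $\cO(n\log\sigma)$ bits with a leading constant above one. Thankachan~\cite{Tha} recently supported packed search and constant-time reading in $n\log\sigma+o(n\log\sigma)+\cO(n)$ bits, with more than constant time per occurrence.

\paragraph{Encodings with Small Redundancy.} Prezza~\cite{Prezza} re-encodes a text in place to support substring equality queries. Fischer, I and K\"oppl~\cite{FIK} use the space of repeated substrings as working space for sparse suffix sorting, which is close in spirit to Lemma~\ref{lem:free}. Hu et al.~\cite{HLYZZ,HKL} discovered that a retrieval structure can shed its redundancy when it is stored together with an array. Lemma~\ref{lem:spread} builds on this idea. It uses an explicit code, known from locally repairable storage~\cite{MPK}, so that it needs no random bits and can be constructed quickly.

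\end{document}
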